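\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\surf}{(\Sigma,\mathbb{M})}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[Cut algebras of arbitrary global dimension]{Derived invariants for surface cut algebras of arbitrary global dimension}
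\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amiot, Labardini-Fragoso and Plamondon determined when two algebras obtained by cutting the quivers with potential of a punctured surface are derived equivalent, under the assumption that both have global dimension at most $2$.

We remove this assumption, and we allow the two algebras to come from different surfaces. To every admissible cut we associate a graded orbifold surface in which some groups of stops are identified. Apart from two classical coincidences, this branched orbifold is a complete derived invariant when taken up to homeomorphism and one elementary move.

Some of the algebras covered are derived wild: the once-punctured polygons already give every tree with three arms. The branching is therefore recovered by studying irreducible morphisms, without any classification of indecomposable objects in the branched case.
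\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives the derived equivalence classification of all the algebras defined by admissible cuts of triangulated surfaces with boundary.

Let $\surf$ be a marked surface with non-empty boundary, and let $\tau$ be a valency $\geq2$-triangulation, that is, an ideal triangulation without self-folded triangles. Labardini-Fragoso \cite{LF} attached to $\tau$ a quiver with potential $(Q(\tau),S(\tau))$. An \emph{admissible cut} is a function $d:Q(\tau)_1\to\{0,1\}$ that gives degree $1$ to every term of $S(\tau)$ and vanishes on the arrows not occurring in $S(\tau)$. We call the degree zero part $\Lambda(\tau,d)$ of the Jacobian algebra a \emph{cut algebra}, whatever its global dimension. As in \cite{ALP}, cuts are considered only for valency $\geq 2$-triangulations.

Following work of David-Roesler \cite{DR} and Amiot--Grimeland \cite{AG}, Amiot, Labardini-Fragoso and Plamondon \cite{ALP} treated two cut algebras of the same surface, both of global dimension $\leq 2$. They proved that such algebras are derived equivalent exactly when a homeomorphism of the surface matches the degrees of all closed curves. Their proof goes through cluster categories and needs the bound on the global dimension, which, as they show, many cuts violate.

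Fukaya categories of surfaces \cite{HKK,LP,OPS} have since led to the derived classification of gentle algebras \cite{APS,Op19} and of graded gentle algebras \cite{JSW,Op25}. Orbifold surfaces play the same role for skew-gentle algebras \cite{AP,BSW}, whose derived equivalences were described in \cite{AB} under a $\ZZ/2$-equivariance hypothesis. All these categories are tame. Cut algebras need not be, and the criterion of \cite{ALP} fails for them even on a disc.

\begin{proposition}[Proposition \ref{prop:stars}]
Let $T$ be a tree with three arms and $N$ vertices. Some cut algebra of the once-punctured $N$-gon is derived equivalent to the path algebra of $T$.
\end{proposition}

A finer invariant is thus required. A \emph{branched orbifold} is a possibly disconnected graded orbifold surface with stops, in which some of the stops are grouped into \emph{junctions}. A \emph{slide} moves all the stops of one junction simultaneously past the next stops of the boundary, provided that the latter belong to no junction. In Section \ref{sec:cuts} we construct a branched orbifold $\B(\tau,d)$ from each cut by explicit cutting and pasting. Our main result is the following.

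\begin{theorem}[Theorem \ref{thm:main}]
Let $\Lambda=\Lambda(\tau,d)$ and $\Lambda'=\Lambda(\tau',d')$ be cut algebras of arbitrary global dimension, coming from any two marked surfaces with non-empty boundary. Suppose that $\Lambda$ is not derived equivalent to a path algebra of type $A_3$ or $\widetilde A_{2,2}$. The following are equivalent:
\begin{enumerate}
\item $\Db(\Lambda)$ and $\Db(\Lambda')$ are equivalent as triangulated categories;
\item after finitely many slides, $\B(\tau,d)$ is carried to $\B(\tau',d')$ by an orientation preserving homeomorphism that respects orbifold points, stops, junctions and gradings.
\end{enumerate}
\end{theorem}

Each of the two excluded derived categories comes from exactly two orbifolds (Remark \ref{rem:exceptions}). Along the way we classify the categories of all proper branched orbifolds, with any number of orbifold points and with junctions of any size (Theorem \ref{thm:branched}).

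Several ideas come from earlier work. That a long zero relation produces a branch of a tree was shown for Nakayama algebras by Fosse \cite{Fo}. That deforming a relation fills a boundary component with an orbifold point is due to Barmeier, Schroll and Wang \cite{BSW2}. Slides are a form of the reflection functors of \cite{BGP}. Our treatment of wild components is modelled on Ringel's comparison of irreducible monomorphisms and epimorphisms \cite{Ri}.

Here is the plan. Section \ref{sec:branched} introduces branched orbifolds and their categories. Section \ref{sec:cuts} identifies $\Db(\Lambda(\tau,d))$ with the category of $\B(\tau,d)$. Section \ref{sec:wild} contains general results on wild Auslander--Reiten components, which are used in Section \ref{sec:junctions} to recover the junctions from the category. The main theorem is proved in Section \ref{sec:main}.

\subsection*{Conventions}
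The base field is $\CC$. Triangulated categories are split-closed and dg enhanced, and gluing them means taking a homotopy colimit up to Morita equivalence. We put
\[
H(X,Y)=\bigoplus_i\Hom(X,Y[i]),\qquad h(X,Y)=\dim H(X,Y).
\]
Morphisms are homogeneous of any degree. Unless gradings are mentioned, \emph{we do not distinguish an object from its shifts}. The Auslander--Reiten (AR) translation is denoted by $\theta$, so that $H(X,Y)$ is dual to $H(Y,\theta X)$.

An object $X$ is \emph{exceptional} if $H(X,X)=\CC$, and \emph{periodic} if $\theta^kX=X$ for some $k\ne0$. The \emph{valency} of an indecomposable object is the number of indecomposable summands of the middle term of its AR triangle. A \emph{branch object} is an indecomposable of valency $\geq3$.

\section{Branched orbifolds}\label{sec:branched}

In this section we collect what we need about Fukaya categories of orbifold surfaces. We then glue these categories along junctions, and bring the result to a reduced form.

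\subsection{Graded orbifolds}
A \emph{graded orbifold} $S$ is a compact oriented surface without closed components, equipped with
\begin{itemize}
\item finitely many interior \emph{orbifold points};
\item finitely many disjoint boundary intervals, the \emph{stops}, with at least one on each boundary component;
\item a line field whose singularities are the orbifold points, each of index $\frac12$.
\end{itemize}
It is \emph{smooth} if it has no orbifold points. The boundary intervals between stops are the \emph{vertices}. Let $\F(S)$ be the partially wrapped Fukaya category of $S$, which is smooth and proper. A graded arc joining two vertices gives an object of $\F(S)$, and so in particular does a graded stop. Each vertex gives a morphism from a stop to the next one, called a \emph{corner}. We use the following known facts.

\begin{enumerate}
\item[(F1)] \cite[\S3]{HKK}, \cite{BSW}. The category $\F(S)$, together with its stops, depends only on the graded orbifold. Gluing along two stops corresponds to identifying the two objects, and corners that meet at a vertex are composed.

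A smooth $n$-gon has type $A_{n-1}$, and for $n\geq 3$ its consecutive corners compose to zero. The category of a triangle is freely generated by any one corner, whose cone is the third side. The category of a monogon with one orbifold point is generated by two orthogonal exceptional objects, whose sum is the stop.

\item[(F2)] \cite{HKK,OPS}. Let $S$ be smooth and connected. Indecomposable objects are given by curves, morphisms are counted by intersections, and $\theta$ moves the endpoints of a curve to the next vertices. All valencies are $\leq2$.

The non-periodic objects are the arcs that cannot be homotoped into the boundary. They lie in components of tree class $A_\infty^\infty$, which have shape $\ZZ A_\infty^\infty$ if $\chi(S)<0$. An arrow in such a component moves one endpoint across a stop, and is represented by a morphism whose cone is this stop.

\item[(F3)] \cite{AP,BSW}. Let $S$ be connected, with $n$ stops and $p$ orbifold points. If $p\geq1$, then $\F(S)$ is the split-closed $\ZZ/2$-orbit category of $\F(\widetilde S)$, where $\widetilde S$ is a double cover branched at the orbifold points. A disc has type $D_{n+1}$ if $p=1$ and type $\widetilde D_{n+2}$ if $p=2$. Here $D_3=A_3$ and $\widetilde D_3=\widetilde A_{2,2}$.

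If a boundary component $C$ has $n_C$ stops, then each graded stop $s$ on it satisfies $\theta^{n_C}s\cong s[w_C]$, where $w_C$ is the winding number. Counting the arcs of a dissection and applying the Poincar\'e--Hopf formula gives
\begin{equation}\label{eq:numerical}
\operatorname{rk}K_0(\F(S))=n-\chi(S)+2p,\qquad \textstyle\sum_Cw_C=p-2\chi(S).
\end{equation}

\item[(F4)] \cite[Theorems A and C]{Op25}. Smooth connected graded surfaces with equivalent categories are isomorphic. The derived Picard group of such a category is the semidirect product of a connected group with the graded mapping class group. The connected group cannot move an exceptional object, so every dg equivalence agrees on exceptional graded arcs with a graded homeomorphism.
\end{enumerate}

\begin{lemma}\label{lem:tame}
Let $S$ be a connected graded orbifold with $p$ orbifold points.
\begin{enumerate}
\item For all $X,Y\in\F(S)$ we have $h(\theta^kX,Y)=O(|k|)$.
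\item The stops are indecomposable unless $S$ is a monogon with $p\leq1$.
\item Suppose that $p\geq1$ and $2\chi(S)<p$. The non-periodic objects lie in components $\ZZ A_\infty^\infty$ and $\ZZ D_\infty$, and the second shape occurs. Every arrow between non-periodic objects of valency $\geq2$ is represented by a morphism whose cone is a stop, and every stop arises in this way.
\end{enumerate}
\end{lemma}

\begin{proof}
We transport (F2) along the induction and restriction functors of (F3), which are biadjoint and commute with $\theta$. This gives (1). As in \cite{RR}, induction splits an invariant indecomposable into two summands. It preserves the other indecomposables and their AR triangles. A stop of $\widetilde S$ is invariant only if $\widetilde S$ is a bigon, which gives (2).

In (3) we have $\chi(\widetilde S)<0$. The deck transformation reverses each invariant arc, and therefore exchanges its two neighbours in the AR quiver. Hence a stable component is folded onto $\ZZ D_\infty$ along an orbit of invariant arcs, and these yield the objects of valency $1$. The other components are mapped isomorphically.
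\end{proof}

\subsection{Junctions and slides}

\begin{definition}
A \emph{branched orbifold} $\B$ is a graded orbifold $S$, whose components are called \emph{sheets}, together with disjoint sets of graded stops, called \emph{junctions}. The remaining stops are \emph{free}. The category $\F(\B)$ is obtained from $\F(S)$ by identifying all the stops of each junction $c$ with a single object, again denoted by $c$.

An \emph{isomorphism} of branched orbifolds is an orientation preserving homeomorphism respecting orbifold points, stops and junctions, together with a homotopy between the line fields. The homotopy must match the gradings in each junction up to a common shift.
\end{definition}

We say that $\B$ is \emph{connected} if its sheets are connected to one another through junctions.

The \emph{boundary quiver} of $\B$ has the junctions as vertices. Each stop of a junction $c$ gives an arrow $c\to e$, where $e$ contains the next non-free stop along the boundary. The \emph{weight} of this arrow is the number of free stops in between. We call $\B$ \emph{proper} if no oriented cycle has total weight $0$. A junction is a \emph{sink} (resp.\ a \emph{source}) if no arrow of weight $0$ starts (resp.\ ends) there. Reversing the orientation of $\B$ replaces $\F(\B)$ by its opposite, so each statement below has a dual.

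Let $c=\{\sigma_1,\dots,\sigma_m\}$ be a sink, and let $s_j$ be the free stop following $\sigma_j$. Cutting off triangles $(E_j,\sigma_j,s_j)$ leaves a branched orbifold $\B\setminus c$ in which the $E_j$ are free stops. Grade the $E_j$ so that the corners $g_j:E_j\to c$ have degree $0$.

\begin{definition}
The \emph{slide} at $c$ replaces each triangle $(E_j,\sigma_j,s_j)$ by a triangle $(E_j,s_j,\sigma_j)$ whose corner $\sigma_j\to E_j$ has degree $0$. The inverse move, which is defined at a source, is also called a slide.
\end{definition}

\begin{lemma}\label{lem:sink}
Let $c$ be a sink, and put $E=\bigoplus_jE_j$.
\begin{enumerate}
\item The category $\F(\B)$ is obtained from $\F(\B\setminus c)$ by freely adjoining the object $c$ and the morphism $(g_j):E\to c$. Hence $c$ is exceptional, $\F(\B\setminus c)=\{Y\mid H(c,Y)=0\}$, and $H(Y,E)\cong H(Y,c)$ for $Y$ in this subcategory.
\item If $\F(\B)$ is smooth and proper, then $(g_j)$ is the sink map of an AR triangle $\theta c\to E\to c$.
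\item The slide at $c$ does not change the category. In the situation of (2), it replaces the object $c$ by $\theta c$ and fixes the other junction objects.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (F1). Let $R$ be the fibre of $E\to c$. Then $H(Y,R)=0$ for $Y\in\F(\B\setminus c)$, and $H(c,R)$ is spanned by the connecting morphism. Thus $R[1]$ represents the dual of $H(c,-)$, which proves (2). Freely adjoining $E\to c$ is the same as freely adjoining $R\to E$, which proves (3).
\end{proof}

The proof also applies when $m=1$. It shows that if a free stop $s$ is followed by another free stop $s'$, then $s'=\theta s$.

\begin{lemma}\label{lem:proper}
Let $\B$ be proper.
\begin{enumerate}
\item The category $\F(\B)$ is smooth and proper, and its junction objects are exceptional and pairwise distinct. The objects $Y$ with $H(c,Y)=0$ for all junctions $c$ form the Fukaya category of a graded orbifold.
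\item A free stop is non-zero unless its sheet is a smooth monogon. It is indecomposable unless its sheet is a monogon with at most one orbifold point.
\item Let $(k_c)$ be integers such that $n-k_c+k_e\geq0$ for every arrow $c\to e$ of weight $n$. Then some sequence of slides replaces each junction object $c$ by $\theta^{k_c}c$.
\end{enumerate}
\end{lemma}

\begin{proof}
If there is a junction, then there is a sink $c$, and $\B\setminus c$ is proper. So (1) follows by induction from Lemma \ref{lem:sink}.

For (2) we argue by the same induction, and only the cone $s_j$ of $g_j$ has to be considered. Since $h(c,s_j)=1$, any decomposition of $s_j$ has a summand $Y$ with $H(c,Y)=0$. As $H(Y,g_j)$ is injective, the inclusion $Y\to s_j$ factors through $c$. Hence $Y=0$.

For (3), suppose that $\max k_c>0$. Among the junctions where the maximum is attained, choose one with no arrow of weight $0$ to another such junction. The inequalities force it to be a sink. Slide it and lower its $k_c$ by one. This preserves the inequalities, so we can repeat. Negative values are treated dually.
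\end{proof}

In particular, a junction $c$ can be made a sink without moving it, by sliding once every junction reached from $c$ along a non-trivial path of weight $0$.

\subsection{Reduction}\label{subsec:reduction}
A \emph{tail} is a sheet that is a smooth disc with exactly one non-free stop. A \emph{leaf} is a tail with three stops. A \emph{star} is a branched orbifold consisting of tails attached to a single junction. By (F1), its category is the derived category of a star-shaped tree.

Consider a triangle $(c,o,s)$ in which $s$ is free and $o$ is identified with a direct sum $M\oplus M'$. It amounts to two freely adjoined morphisms $c\to M$ and $c\to M'$. Thus
\begin{equation}\label{eq:split}
\text{$(c,o,s)$ may be replaced by two triangles $(c,M,s')$ and $(c,M',s'')$,}
\end{equation}
where $s'$ and $s''$ are free. In particular, two leaves at the same junction are interchangeable with one \emph{orbifold bigon}, meaning a bigon with one orbifold point and one free stop.

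\begin{definition}
A connected proper branched orbifold is \emph{reduced} if
\begin{itemize}
\item every junction has at least three stops;
\item no stop of a junction lies on a bigon with at most one orbifold point;
\item no junction with exactly three stops carries two leaves;
\item it is not the star with four leaves.
\end{itemize}
\end{definition}

Any connected proper $\B$ can be made reduced without changing its category. First apply the following moves as long as possible; each lowers the number of non-free stops.
\begin{itemize}
\item Delete a smooth bigon attached to a junction.
\item Glue the two stops of a junction of size two.
\item Replace two leaves at a junction of size three by an orbifold bigon, and glue.
\end{itemize}
Then replace each orbifold bigon still attached to a junction by two leaves. The star with four leaves is replaced by the bigon with two orbifold points. Properness is preserved, because these moves create no cycle of weight $0$.

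\section{Cuts and branched orbifolds}\label{sec:cuts}

The goal of this section is the following result. We first find the multiplication table of a cut algebra. We then read its Koszul dual as a system of polygons, and turn this system into a branched orbifold.

\begin{theorem}\label{thm:model}
For every cut algebra $\Lambda(\tau,d)$, the construction of \S\ref{subsec:construction} yields a reduced branched orbifold $\B(\tau,d)$ and a dg equivalence $\Db(\Lambda(\tau,d))\simeq\F(\B(\tau,d))$.
\end{theorem}

For the once-punctured digon we have $\Lambda=\CC\times\CC$, and we take the monogon with one orbifold point. We leave this case aside. In this section, paths and morphisms are composed from left to right.

\subsection{A basis of the cut algebra}
We use the unreduced quiver with potential of \cite{LF}. It has one arrow for each angle between two arcs, and one term for each internal triangle and each puncture. The cut $d$ extends uniquely to it, and the degree zero part of the Jacobian algebra is still $\Lambda=\Lambda(\tau,d)$. This algebra is finite-dimensional \cite{LF}.

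A \emph{fan} is a maximal sequence of consecutive arc ends at a marked point, separated by uncut angles. Each arc end lies in exactly one fan. A puncture $q$ carries a single fan, and we write $\pi_q$ for the path running through all of it. A \emph{hook} is the path formed by the two uncut arrows of an internal triangle. A path of length two and degree zero either lies in a fan or is a hook.

We call a puncture \emph{commutative} if its cut angle lies in an internal triangle, and we then speak of \emph{the hook of} the puncture. Otherwise it is a \emph{zero puncture}. A zero puncture has valency $\geq3$, and the first and last arcs of its fan end on the boundary.

The terms of the potential bound the $2$-cells of a complex embedded in $\Sigma$. Since $\partial\Sigma\neq\varnothing$, the second cohomology of this complex vanishes with any coefficients. We may therefore rescale the arrows so that the relations of $\Lambda$ are as follows:
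\begin{itemize}
\item the hook of a commutative puncture $q$ equals $\pi_q$;
\item all other hooks vanish;
\item $\pi_p=0$ for every zero puncture $p$.
\end{itemize}
For the same reason there is a grading $\omega$ of the quiver in which $\omega(\pi_q)$ exceeds the degree of the hook of $q$ by one, for every commutative $q$.

Punctures of valency $2$ lead to two special configurations. We always include their mirror images.
\begin{enumerate}
\item[(E1)] A puncture $q$ has valency $2$ and hook $a\xrightarrow{\beta}x\xrightarrow{\varepsilon}b$, and $y\xrightarrow{\alpha}a\xrightarrow{\pi_q}b$ is the hook of a puncture $r$. The fan of $r$ then has the form $(y,\dots,x,b)$.
\item[(E2)] In addition, $\alpha\beta=\pi_z$ for a commutative puncture $z$ with hook $y\xrightarrow{\gamma}t\xrightarrow{\delta}x$. The fan of $r$ then has the form $(y,t,\dots,t,x,b)$.
\end{enumerate}

\begin{lemma}\label{lem:basis}
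The trivial paths and the paths contained in a fan, other than the $\pi_p$ for zero punctures $p$, form a basis of $\Lambda$. The non-zero products of non-trivial basis elements are the following:
\begin{itemize}
\item concatenations inside a fan;
\item the product of the two arrows in the hook of a puncture $q$, which is $\pi_q$;
\item $(\alpha\beta)\cdot\varepsilon=\pi_r$ in \textup{(E1)}, and $\gamma\cdot(\delta\varepsilon)=\pi_r$ in \textup{(E2)}.
\end{itemize}
\end{lemma}

\begin{proof}
Replacing the hook of $q$ by $\pi_q$ raises $\omega$, and all sufficiently long paths vanish in $\Lambda$. Hence the listed paths span $\Lambda$.

Let $\Lambda^+$ be the vector space with the stated basis and table. Form the free graded category $\mathcal A$ whose objects are the arcs of $\tau$, with one generator $[\pi]$ of degree $1$ for each non-trivial basis element. Give it the derivation
\[
\partial[\pi]=\sum_{\pi'\cdot\pi''=\pi}[\pi'][\pi''].
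\]
The table is associative if and only if $\partial^2=0$. For a commutative puncture $r$, let $\rho_r$ be the part of $\partial[\pi_r]$ that does not come from concatenation in its fan. Then $\partial^2=0$ amounts to $\partial\rho_r=0$ for all $r$.

An arrow has non-zero differential only if it is $\pi_q$ for a puncture $q$ of valency $2$. No triangle has two such punctures as vertices, since $\partial\Sigma\ne\varnothing$. So outside (E1), $\rho_r$ is a product of two closed generators. In (E1) and (E2) we have, respectively,
\[
\rho_r=[\alpha][\pi_q]+[\alpha\beta][\varepsilon],\qquad
\rho_r=[\alpha][\pi_q]+[\alpha\beta][\varepsilon]+[\gamma][\delta\varepsilon].
\]
Here $\partial[\pi_q]=[\beta][\varepsilon]$. In the first case $\partial[\alpha\beta]=[\alpha][\beta]$. In the second, $\partial[\alpha\beta]=[\alpha][\beta]+[\gamma][\delta]$ and $\partial[\delta\varepsilon]=[\delta][\varepsilon]$. In both cases the Leibniz rule gives $\partial\rho_r=0$.

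Thus $\Lambda^+$ is an algebra, generated by the quiver and satisfying the relations. Its arrow ideal is nilpotent. Indeed, a product that is not a concatenation is some $\pi_q$; the only further non-zero products of it are the paths $\pi_r$ of (E1); and every arrow annihilates these. So $\Lambda$ surjects onto $\Lambda^+$, and the lemma follows.
\end{proof}

By the bar resolution, $\mathcal A$ is the derived endomorphism category of the simple $\Lambda$-modules. Hence $\Db(\Lambda)\simeq\operatorname{per}\mathcal A$.

\subsection{Curved polygons}\label{subsec:curved}
Consider objects $U_1,\dots,U_n$ and generators $u_{ab}:U_a\to U_b$ for $a<b$, with
\[
\partial u_{ab}=\sum_{a<c<b}u_{ac}u_{cb}.
\]
This dg category presents the smooth $(n+1)$-gon. Its last side is the twisted complex $(\bigoplus U_a,(u_{ab}))$, and its corners are the $u_{a,a+1}$, the inclusion of $U_n$ and the projection to $U_1$. We call it an \emph{ordinary polygon}.

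Adding a closed morphism $\rho:U_1\to U_n$ of the ambient category to $\partial u_{1n}$ gives a \emph{curved polygon}, with sides $U_1,\dots,U_n$ and \emph{curvature} $\rho$. It has no corner from $U_n$ to $U_1$. Its corners are closed if $n\geq3$. A curved bigon simply adjoins a null-homotopy of $\rho$.

Let $I$ be a proper subinterval of $\{1,\dots,n\}$. The generators with both indices in $I$ form an ordinary polygon, with last side $U_I$. The other generators are exactly the components of the generators of the smaller polygon in which $I$ is replaced by the single side $U_I$. If $I$ contains $1$ or $n$, then the curvature gets composed with the corner $U_I\to U_1$ or $U_n\to U_I$.

We may therefore \emph{split off} an ordinary polygon from any polygon, or \emph{absorb} an adjacent ordinary polygon, without changing the Morita class. Neither operation changes the composite of the corners meeting at a point, up to sign.

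In $\mathcal A$, a fan at a boundary point gives an ordinary polygon whose last side is free. The fan of a commutative puncture $q$ gives a curved polygon with curvature $\rho_q$.

For the fan $(j,k,\dots,k',l)$ of a zero puncture, the generator from $j$ to $l$ is missing. Let $M$ be the twisted complex on $k,\dots,k'$. The generators starting at $j$ or ending at $l$ are the components of two free closed morphisms $j\to M$ and $M\to l$. This fan therefore gives three ordinary polygons
\begin{equation}\label{eq:zero}
(k,\dots,k',M^0),\qquad(j,M^1,s^1),\qquad(M^2,l,s^2),
\end{equation}
with free sides $s^1,s^2$ and a junction $M=\{M^0,M^1,M^2\}$. All the polygons are glued in pairs along the arcs of $\tau$.

\subsection{The branched orbifold $\B(\tau,d)$}\label{subsec:construction}
We now prove Theorem \ref{thm:model} by removing the curved polygons.

\medskip\noindent\emph{Step 1: the special configurations.}
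Suppose that (E1) holds and (E2) does not. Split off the sides $a,x$ from the polygon containing $\alpha\beta$, and call the new side $u$. Let the curved bigon of $q$ absorb the resulting triangle. It becomes a curved triangle $(x,u,b)$ with curvature $[\varepsilon]$. Now $\rho_r$ is the composite of the corners $y\to u$ and $u\to b$, whose components are $([\alpha],[\alpha\beta])$ and $([\pi_q],[\varepsilon])$.

In (E2), let $w$ be the twisted complex on $t,x$ and let $u$ be the one on $a,t,x$, with differentials given by $[\delta]$ and $[\beta]$. Adjoining $[\beta]$ and $[\delta]$ is equivalent to adjoining two free closed morphisms $w\to u\to t$. Replace $t,x$ by $w$ in the polygon of $r$. The families $([\alpha],[\gamma],[\alpha\beta])$ and $([\pi_q],[\delta\varepsilon],[\varepsilon])$ are closed morphisms $y\to u$ and $u\to b$. Their only constraints are that $y\to u\to t$ and $w\to u\to b$ equal the first and last corners of the polygon of $r$. So we may replace the polygons of $z$ and $q$ by curved triangles $(y,u,t)$ and $(w,u,b)$ having these two corners as curvatures. Again $\rho_r$ becomes the composite $y\to u\to b$.

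The sides regrouped for different $q$ are distinct, because $r$ has only one cut angle. After this step every curved polygon has at least three sides, and every curvature is a composite of corners.

A \emph{vertex} of the system is a maximal chain of corners in which each corner starts across the side where the previous one ends. Chains stop at free sides, at junctions, and at the missing corners of curved polygons. Step 1 does not change where the chains stop. All chains are finite, since they come from the uncut angles of single triangles of $\tau$.

The curvature $\rho_q$ is the composite along a single vertex, unless the middle arc of the hook of $q$ is the arc $j$ or $l$ of a zero puncture. In that case it consists of two vertices. For $j$, these end at $M^1$ and start at $M^0$. For $l$, they end at $M^0$ and start at $M^2$.

\medskip\noindent\emph{Step 2: reduction to curved bigons.}
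Call a vertex \emph{good} if it is not part of a curvature and is not one of the corners $M^1\to s^1$ and $s^2\to M^2$. A corner is good if its vertex is.

Forget the identifications at the junctions. Then every connected piece of the system has a good vertex. This is clear for a piece containing a boundary fan or one of the two triangles in \eqref{eq:zero}. Any other piece contains a side $M^0$, since $\Lambda$ is connected. If the vertex starting there were part of some $\rho_q$, then the piece would contain the polygon of $q$, and hence the boundary fan ending with $j$. So this vertex is good.

If a curved polygon has a good corner $u_{a,a+1}$, split off $\{1,\dots,a\}$ and $\{a+1,\dots,n\}$. We obtain a curved bigon and two ordinary polygons, and all three have a good corner. The corner of the bigon is not closed, but it occurs in no curvature. Do this wherever possible.

If a polygon without a good corner remains, then one such polygon is adjacent to a polygon with a good corner. The latter is ordinary, because both sides of a curved bigon touch its good vertex. Absorb it, and split again if the result is curved. This lowers the number of polygons without a good corner.

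In the end every curved polygon is a bigon $(A,B)$ that kills its curvature $\rho:A\to B$. The ordinary polygons glue to a smooth graded surface, in which $A$ and $B$ are stops.

\medskip\noindent\emph{Step 3: removal of the curved bigons.}
If $\rho$ is a single vertex, cut off a triangle $(A,B,o)$. Killing its corner $\rho$ leaves two orthogonal exceptional objects with sum $o$. So we replace this triangle and the bigon by a monogon with one orbifold point.

Suppose instead that $\rho$ is the composite $A\to M^1=M^0\to B$. Cut off a quadrilateral $(x',A,M^1,s^1)$ and a triangle $(y,M^0,B)$. Here we allow a cutting arc to bound a smooth monogon. Let $x$ be the cone of $A\to M$, so that the quadrilateral contains the triangle $(x',x,s^1)$.

A null-homotopy of $\rho$ is the same as a lift of $A\to M$ to the fibre $y$ of $M\to B$. Hence $A$, $M$, $B$ and the null-homotopy generate the free category on $A\to y\to M$. Equivalently, this is the free category on $M'\leftarrow y\to M$, where $M'$ is the cone of $A\to y$. In it, $x$ is the cone of $y\to o$, where $o=M\oplus M'$.

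Our piece is therefore a quadrilateral $(y,o,s^1,x')$ with diagonal $x$. Use the other diagonal $c$ and apply \eqref{eq:split}. The piece becomes three triangles
\begin{equation}\label{eq:surgery}
(y,c,x'),\qquad(c,M,s'),\qquad(c,M',s''),
\end{equation}
with a junction $c$ and free sides $s'$, $s''$ and $M'$. The second triangle is glued to $M^2$, and the third is a leaf. The corner $y\to M$ has become the composite $y\to c\to M$.

A curvature passing through $M^0$ and $M^2$ is treated dually. If both kinds pass through the same junction, we first perform \eqref{eq:surgery}. The second curvature then enters $c$ from the first triangle and leaves it through the second, where $c$ is preceded by the free stop $s'$. So the dual move applies at $c$.

\medskip\noindent\emph{Step 4: properness.}
We now have a connected branched orbifold whose category is $\Db(\Lambda)$. We examine the stops that follow a junction \eqref{eq:zero}. Note that $j$ is last in its boundary fan and that $l$ is first in its own.
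\begin{itemize}
\item The stop $M^1$ is followed by $s^1$, and $s^1$ by the free side of the boundary fan of $j$.
\item The vertex starting at $M^2$ runs through $l$ and at most one more arc. Unless it is part of a curvature, it ends at the free side of a boundary fan.
\item The vertex starting at $M^0$ has the same property if $k$ is last in its other fan. If $k$ is not last, then $j\to k$ begins a hook. In that case $j$ is alone in its boundary fan, and $M^1$ lies on a leaf.
\end{itemize}
Thus a junction left untouched by Step 3 is a sink or has $M^1$ on a leaf. Dually, it is a source or has $M^2$ on a leaf. A junction produced by \eqref{eq:surgery} alone is a sink. One produced by the dual move, alone or after \eqref{eq:surgery}, is a source.

At each junction carrying two leaves, replace them by an orbifold bigon and glue. Every remaining junction is a sink or a source, so the result is proper. Its reduction (\S\ref{subsec:reduction}) is by definition $\B(\tau,d)$. This proves Theorem \ref{thm:model}.\qed

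\begin{remark}
Any choices may be made in Step 2; Theorem \ref{thm:main} holds for all of them. No junction survives if, for every zero puncture, $j$ and $l$ are alone in their boundary fans. For valency $\geq3$-triangulations, this condition is the criterion for global dimension $\leq2$ given in \cite[Proposition 7.3]{ALP}.
\end{remark}

\section{Irreducible morphisms and wild components}\label{sec:wild}

In this section we work in any Krull--Schmidt triangulated category that has a Serre functor and in which all the spaces $H(X,Y)$ are finite-dimensional. We study how an irreducible morphism acts on the maps coming from the $\theta$-orbit of an exceptional object. We write $X_k=\theta^kX$.

\subsection{Subadditive functions}
Each AR component is covered by $\ZZ T$ for a tree $T$, multiple arrows being counted separately \cite{Rie}. We call the component \emph{wild} if $T$ has a finite subtree that is neither Dynkin nor Euclidean.

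A function $\varphi$ from the component to $\ZZ_{\geq0}$ is \emph{subadditive} if $\varphi(\theta Y)+\varphi(Y)\geq\sum_i\varphi(E_i)$ for every AR triangle $\theta Y\to\bigoplus E_i\to Y$. For example, $h(-,Z)$ is subadditive for every $Z$. Moreover, $H(-,Z)$ and $H(Z,-)$ send this triangle to a short exact sequence unless $Y$ or $\theta Y$ is a summand of $Z$.

\begin{lemma}\label{lem:growth}
Let $X$ lie in a wild component, and let $\varphi$ be subadditive on this component.
\begin{enumerate}
\item As $k\to+\infty$, the sequence $\varphi(X_k)$ is eventually zero or grows at least exponentially. The same holds as $k\to-\infty$.
\item If $\varphi(X_k)=0$ for $|k|\gg0$, then $\varphi(X_k)=0$ for all $k$.
\item The sequence $h(X_k,X)$ grows at least exponentially in both directions. In particular, $X$ is not periodic.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite subtree that contains a vertex over $X$ and whose adjacency matrix $A$ has spectral radius $\mu+\mu^{-1}$ with $\mu>1$. Orient it bipartitely. Then $\varphi$ gives vectors $\varphi_t$, for $t\in\ZZ$, supported alternately on the two classes of vertices, and $\theta$ adds $2$ to $t$. The vectors $\sigma_t=\varphi_{t+1}+\varphi_{t-1}-A\varphi_t$ are non-negative. Let $y_t$ be the scalar product of $\varphi_t$ with a positive eigenvector of $A$.

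If $y_t\leq y_{t-1}/\mu$ for all $t$, then $\varphi_t=0$ for $t\gg0$ by integrality.

Otherwise, choose $s$ with $y_s>y_{s-1}/\mu$. Let $\psi_t$ be the solution of $\psi_{t+1}=A\psi_t-\psi_{t-1}$ that agrees with $\varphi_t$ at $s-1$ and $s$. The eigenvalues $\pm(\mu+\mu^{-1})$ of $A$ are simple, and all the others have smaller modulus. By the choice of $s$, each coordinate of $\psi_t$ of the right parity is therefore asymptotic to a positive multiple of $\mu^t$. Moreover
\[
\varphi_t-\psi_t=\sum_{r=s}^{t-1}P_{t-r-1}\sigma_r,\qquad\text{where}\quad\sum_nP_nz^n=(1-Az+z^2)^{-1}.
\]
The matrices $P_n$ are non-negative, since this series is the Hilbert series of the preprojective algebra of a non-Dynkin quiver \cite{MOV}. This proves (1), the other direction being symmetric.

Under the hypothesis of (2), we have $\varphi_t=0$ for $t\ll0$. If there were a first $s$ with $\varphi_s\ne0$, it would force growth. For (3), Serre duality gives $h(X_k,X)=h(X_{-k-1},X)$, and $h(X,X)\neq0$.
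\end{proof}

\subsection{The functors $K_u$ and $Q_u$}
From now on, irreducible morphisms have indecomposable source and target. For a morphism $u:Y\to Y'$ with cone $Z$, put $K_u=\ker H(-,u)$ and $Q_u=\coker H(-,u)$. There is an exact sequence
\[
0\to Q_u\to H(-,Z)\to K_u\to0.
\]
If $u$ is irreducible, then $Q_u$ has a simple top, located at $Y'$. Part (1) of the next lemma is the triangulated form of a result of Auslander and Reiten \cite{AR}.

\begin{lemma}\label{lem:waist}
Let $u:Y\to Y'$ be irreducible with cone $Z$, and let $X$ be exceptional.
\begin{enumerate}
\item Every subfunctor of $H(-,Z)$ contains $Q_u$ or is contained in it.
\item Complete $u$ to an AR triangle $\theta Y'\to Y\oplus Y''\to Y'$, with component $u':\theta Y'\to Y''$. Then $u'$ has cone $Z$, and $Q_{u'}=\rad Q_u$.
\item Either $K_u(X)=0$ or $Q_u(X)=0$. Hence the graded dimensions of $Q_u(X)$ and $H(X,Z)$ depend only on $Y$ and $Y'$.
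\item If $K_u(\theta X)\neq0$ and $\theta X$ is not a summand of $Z$, then $Q_u(X)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z:T\to Z$ be a morphism outside $Q_u$. Then the composite $t:T\to Z\to Y$ is non-zero, and $u$ factors through the cone $C$ of $t$. The map $Y\to C$ is not a section, so $C\to Y'$ is a retraction. Hence $Y'\to Z$ factors through $z$, which proves (1). Part (2) holds because the AR triangle is a homotopy cartesian square.

If $z\in H(X,Z)$ lies outside $Q_u$, then (1) gives $Q_u(X)\subseteq zH(X,X)=\CC z$, so $Q_u(X)=0$. This is (3). If $z\in H(\theta X,Z)$ lies outside $Q_u$, then $Q_u(X)\subseteq zH(X,\theta X)$. The space $H(X,\theta X)$ is spanned by the connecting morphism of the AR triangle, which $z$ kills unless $z$ is a section. This is (4).
\end{proof}

\subsection{Branch objects}

\begin{lemma}\label{lem:tails}
Let $X$ be an exceptional object in a wild component, and let $T$ be a branch object. Let $g$ be an irreducible morphism ending at $T$, and let $f$ be one starting at $T$.
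\begin{enumerate}
\item If $Q_g(X_k)=0$ for $k\gg0$, then $h(X_k,T)=0$ for $k\gg0$.
\item We have $K_g(X_k)=0$ for $k\gg0$, and $Q_f(X_k)=0$ for $k\ll0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta T\to\bigoplus_{j=1}^mE_j\to T$ be an AR triangle with $g:E_1\to T$. Put $x_k=h(X_k,T)$ and $w_{j,k}=h(X_k,E_j)$. The AR triangles ending at $T$ and at $E_j$ give
\[
\textstyle\sum_jw_{j,k}\leq x_{k-1}+x_k,\qquad w_{j,k}+w_{j,k+1}\geq x_k.
\]
Under the hypothesis of (1) we have $w_{1,k}\geq x_k$ for large $k$, so that $\sum_{j\geq2}w_{j,k}\leq x_{k-1}$. Adding this inequality for $k$ and $k+1$ yields
\[
x_{k-1}+x_k\geq(m-1)x_k\geq2x_k.
\]
Thus $x_k$ is bounded as $k\to+\infty$. By Lemma \ref{lem:growth} it is eventually zero, and then so is each $w_{j,k}$.

For (2), suppose that $K_g(X_k)\ne0$ for infinitely many $k>0$, and let $Z$ be the cone of $g$. By Lemma \ref{lem:growth}, $h(X_k,Z)\neq0$ for all large $k$. For large $k$, Lemma \ref{lem:waist}(4) shows that $K_g(X_k)\neq0$ implies $Q_g(X_{k-1})=0$, and hence $K_g(X_{k-1})\neq0$. So the hypothesis of (1) holds, and $w_{1,k}=0$ for $k\gg0$. This is a contradiction. The statement about $f$ is dual.
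\end{proof}

\begin{lemma}\label{lem:front}
Let $X$ and $T$ be exceptional branch objects in two different wild components. Let $(f_j):\theta T\to\bigoplus E_j$ be a source map, and let $g$ be an irreducible morphism ending at $T$. If $Q_g(X_{k-1})=0$ and $Q_g(X_k)\ne0$, then $Q_{f_j}(X_r)\neq0$ for some $j$ and some $r\leq k$.
\end{lemma}

\begin{proof}
Complete $(f_j)$ to an AR triangle with sink map $(g_j)$. Fix also an AR triangle
\[
X_1\xrightarrow{(a_i)}\textstyle\bigoplus N_i\xrightarrow{(b_i)}X_0.
\]
Put $V_r=H(X_r,T)$, and define maps $V_{r-1}\to V_r$ by
\[
\xi_i(v)=v\circ\theta^{r-1}(b_ia_i),\qquad\eta_j(v)=g_jf_j\circ\theta(v).
\]
Each $\xi_i$ commutes with each $\eta_j$. Let $R_r=V_r/\sum_i\xi_iV_{r-1}$.

Since $H(-,T)$ is exact on the AR triangles of the $X_r$, we have $R_r\cong\bigoplus_i\coker H(\theta^{r-1}b_i,T)$. This space is dual to $\bigoplus_iK_{b_i}(\theta^{-r}T)$. So Lemma \ref{lem:tails}, with the roles of $X$ and $T$ exchanged, gives $R_r=0$ for $r\ll0$.

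On the other hand, $Q_g(X_k)$ is a quotient of $R_k$, because $Q_g(X_{k-1})=0$. Hence there is an $r\leq k$ with $R_{r-1}=0$ and $R_r\neq0$. If all the $Q_{f_j}(X_r)$ vanished, we would get
\[
\textstyle V_r=\sum_j\eta_jV_{r-1}=\sum_{i,j}\eta_j\xi_iV_{r-2}\subseteq\sum_i\xi_iV_{r-1},
\]
contrary to $R_r\ne0$.
\end{proof}

A \emph{fork} is an object of valency $3$ with at least two neighbours of valency $1$. Forks are the branch objects produced by orbifold points, and the next result fails for them.

\begin{proposition}\label{prop:nested}
Let $g$ and $g'$ be irreducible morphisms with the same cone, ending at branch objects $T$ and $T'$. Suppose that $T$ is not a fork and that $Q_{g'}\subsetneq Q_g$. Let $X$ be an exceptional object in a wild component. Then $Q_f(X_k)=0$ for $k\gg0$, for every irreducible $f$ starting at $T$.
\end{proposition}

\begin{proof}
Take an AR triangle $\theta T\xrightarrow{(f_l)}\bigoplus_{l=1}^mE_l\xrightarrow{(g_l)}T$ with $g_1=g$. Put $W=Q_{g'}$ and
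\[
U=\rad Q_g=\coker\Big(H(-,\theta T)\to\bigoplus_{l\geq2}H(-,E_l)\Big).
\]
Then $W\subseteq U$. The functor $U/W\subseteq K_{g'}$ vanishes at $X_k$ for $k\gg0$, by Lemma \ref{lem:tails}. In view of Lemma \ref{lem:waist}(3), it suffices to find, for each $l$, a $\theta$-translate $f$ of an irreducible morphism $\theta T\to E_l$ such that $Q_f$ is a subquotient of $U/W$.

For $l\geq2$, let $U_l\subseteq U$ be the image of $H(-,E_l)$. The surjection $U\to\bigoplus_{l\geq2}Q_{f_l}$ maps $U_l$ onto the $l$-th summand, so the $U_l$ are pairwise incomparable. By Lemma \ref{lem:waist}(1), $W$ is comparable with each of them. If $W$ contained one, it would contain all of them and would equal $U$, whose top is not simple. Hence $W\subseteq\bigcap U_l$, and each $Q_{f_l}$ with $l\geq2$ is a quotient of $U/W$.

It remains to treat $l=1$. Complete each $f_l$ to a sink map $\theta T\oplus E_l'\to E_l$, including among the other components the $f_{l'}$ with $l'\neq l$ and $E_{l'}=E_l$. Let $g_l':\theta E_l\to\theta T$ be the corresponding component of the source map. Then $(g'_l)$ is a sink map for $\theta T$. Moreover, if $f_lv$ factors through $E'_l$, then $v$ factors through $g_l'$.

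If $m\geq4$, put $U'=U_3$. If $m=3$, we may assume that $E_2'\neq0$ because $T$ is not a fork, and we let $U'$ be the image of $H(-,E_2')$ in $U$. In the latter case $U'$ has non-zero image in $Q_{f_2}$, so $U'\not\subseteq W$. In both cases $W\subseteq U'$.

Consider the map
\[
H(-,\theta T)\to U/U',\qquad v\mapsto(f_2v,0,\dots,0).
\]
If $v$ lies in its kernel, then there is a $v'$ such that $f_2(v-v')$ factors through $E_2'$ and $f_mv'=0$. So $v$ factors through $(g_2',g_m')$. It follows that $H(-,\theta T)/\sum_{l\geq2}\im H(-,g_l')$ is a subquotient of $U/W$. Its radical is $Q_f$ for an irreducible morphism $f:\theta^2T\to\theta E_1$.
\end{proof}

\section{Junctions vs branch objects}\label{sec:junctions}

Let $\B$ be reduced. In this section we show that $\F(\B)$ determines the $\theta$-orbits of the junctions, and then that it determines the junctions themselves up to slides.

\subsection{The AR triangles of a junction}
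The \emph{arms} of an object are the connected components of its tree after the corresponding vertex is removed. Each arm passes through one summand of the middle term.

\begin{lemma}\label{lem:arms}
A junction $e$ has a source map $(f_\sigma):e\to\bigoplus_{\sigma\in e}E_\sigma$, with each $E_\sigma$ indecomposable, that has the following properties.
\begin{enumerate}
\item If $\sigma$ lies on a tail with $n$ free stops, then the arm through $E_\sigma$ is a path with $n-1$ vertices attached to $e$ at one end. The functor $Q_{f_\sigma}$ then vanishes outside the component of $e$.
\item Otherwise, let $c\to e$ be the arrow of the boundary quiver that ends at $\sigma$, and let $n$ be its weight. There is an irreducible morphism $g$ ending at $\theta^{n-1}c$ that has the same cone as $f_\sigma$ and satisfies $Q_g\subseteq Q_{f_\sigma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Slides at junctions other than $e$ do not change the object $\theta^{n-1}c$. So we may assume that $e$ is a source, and define the $f_\sigma$ by the dual of Lemma \ref{lem:sink}. The $E_\sigma$ are indecomposable by Lemma \ref{lem:proper}(2), since $\B$ is reduced.

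Let $s_1,\dots,s_n$ be the free stops on the arrow $c\to e$. Then $f_\sigma$ has cone $s_n$, and $Q_{f_\sigma}$ consists of the morphisms killed by the corner $s_n\to e$. We can now make $c$ a sink without moving $c$ or $e$, since no path of weight $0$ ends at $e$.

Let $D_0=c$, and let $D_r$ be the arc that cuts off the initial stop of the arrow together with $s_1,\dots,s_r$. There are triangles $D_r\to D_{r-1}\xrightarrow{u_r}s_r$. Let $I_r$ be the image of $H(-,u_r)$. Then $I_1=Q_{g_0}$ for the irreducible morphism $g_0:D_1\to c$. Recall that $s_{r+1}=\theta s_r$. We claim that $\theta I_r\subseteq I_{r+1}$ for $r<n$.

Suppose inductively that $D_{r-1}$ is a sink. Then $h(D_{r-1},s_r)=1$, and sliding $D_{r-1}$ produces a triangle $(\theta D_{r-1},D_r,s')$ with $s'$ free. Cut along $D_r$, and regard its two copies as a junction. They are followed by $s'$ and $s_{r+1}$, so this junction is again a sink. By Lemma \ref{lem:sink}, $D_r$ is exceptional and has an AR triangle
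\begin{equation}\label{eq:ray}
\theta D_r\to D_{r+1}\oplus\theta D_{r-1}\to D_r.
\end{equation}
Part (1) of that lemma also shows that the composite $\theta D_{r-1}\to D_r\to s_{r+1}$ is non-zero. It is therefore a non-zero multiple of $\theta u_r$, which proves the claim.

On a tail we have $D_n=0$, so by \eqref{eq:ray} the objects $D_1,\dots,D_{n-1}$ form an arm. The dual of this statement gives the first assertion of (1). The second follows from Lemma \ref{lem:waist}(2).

For (2), take $g=\theta^{n-1}g_0$. By the claim, it suffices to show that the composite $D_{n-1}\to s_n\to e$ vanishes. If the arrow starts at a stop other than $\sigma$, then these are consecutive corners of a polygon, and we are done.

If it starts at $\sigma$, then the composite factors through an endomorphism $D_{n-1}\to s_n\to D_{n-1}$ of an exceptional object. Were this endomorphism non-zero, $u_n$ would be invertible, because $s_n$ is indecomposable. Then $D_n$ would be zero. But $D_n$ is a free stop of the proper branched orbifold obtained from $\B\setminus c$ by merging $D_1,s_2,\dots,s_n$ into one stop, and the category of that orbifold is a full subcategory of $\F(\B)$ by Lemma \ref{lem:sink}. Since $\sigma$ is not on a tail, Lemma \ref{lem:proper}(2) gives $D_n\ne0$.
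\end{proof}

\begin{corollary}\label{cor:wild}
If $\B$ is not a star, then every junction is a branch object, is not a fork, and lies in a wild component. The tree of this component is infinite or has more than one vertex of valency $\geq3$.
\end{corollary}

\begin{proof}
In case (2) of Lemma \ref{lem:arms}, the functor $Q_{f_\sigma}$ is non-zero at a branch object. By Lemma \ref{lem:waist}(2), the arm through $E_\sigma$ is then infinite or contains a vertex of valency $\geq3$. Every junction has an arm of this kind, because $\B$ is connected and is not a star.

It also follows that $E_\sigma$ has valency $1$ only if $\sigma$ lies on a leaf. So a junction is not a fork. The tree therefore properly contains a Euclidean tree of type $\widetilde D_n$ or $\widetilde E_8$.
\end{proof}

By a \emph{junction orbit} we mean the $\theta$-orbit of a junction object.

\begin{lemma}\label{lem:unique}
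Suppose that $\B$ is not a star. Let $T$ be a branch object that is not a fork. Assume that for some irreducible $f$ starting at $T$, the functor $Q_f$ contains $Q_{g''}$ for an irreducible $g''$ ending in a junction orbit. If $g$ and $g'$ are irreducible morphisms with the same cone, ending at $T$ and at a branch object respectively, then $Q_g\subseteq Q_{g'}$.

In particular, two irreducible morphisms that end in junction orbits and have isomorphic cones end at the same object.
\end{lemma}

\begin{proof}
Let $X$ be the target of $g''$. If the inclusion fails, then $Q_{g'}\subsetneq Q_g$, and Proposition \ref{prop:nested} gives $Q_{g''}(X_k)=0$ for $k\gg0$. By Lemma \ref{lem:tails}(1), we get $h(X_k,X)=0$ for $k\gg0$. This contradicts Lemma \ref{lem:growth}(3).

By Lemma \ref{lem:arms}(2), every object of a junction orbit satisfies the assumption on $T$. So in the last statement the two functors coincide, and hence so do their tops.
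\end{proof}

\subsection{Recovering the junctions}

\begin{theorem}\label{thm:orbits}
Let $\B$ be reduced and not a star. An object of $\F(\B)$ lies in a junction orbit if and only if it is an exceptional branch object, is not a fork, and lies in a wild component.
\end{theorem}

\begin{proof}
One implication is Corollary \ref{cor:wild}. Suppose that $X$ has the stated properties and lies in no junction orbit.

\medskip\noindent\emph{Step 1: the component of $X$ contains no junction.}
Suppose that it does. In its tree, choose a shortest path from a vertex over a junction $e$ to a vertex over $X$. Let $T$ be the first branch object after $e$ on this path. It lies in no junction orbit. It is not a fork either, since it is in the orbit of $X$ or has two neighbours of valency $\geq2$.

The path leaves $e$ through some $E_\sigma$, and $\sigma$ is not on a tail. Apply Lemma \ref{lem:waist}(2) along the path. For some $i\geq0$ we get $\rad^iQ_{f_\sigma}=Q_g$, where $g$ is irreducible and ends in the orbit of $T$. The earlier radical powers have simple tops at objects of valency $2$.

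Lemma \ref{lem:arms}(2) provides a subfunctor $Q_{g'}\subseteq Q_{f_\sigma}$ whose top lies in a junction orbit. It differs from all the radical powers above, so $Q_{g'}\subsetneq Q_g$. On the other hand, following the path backwards from $T$ to $e$ shows that $T$ satisfies the assumption of Lemma \ref{lem:unique}. This is a contradiction.

\medskip\noindent\emph{Step 2: all the $Q_{f_\sigma}$ vanish on the orbit of $X$.}
For a junction $e$, let $k(e)$ be the infimum of those $k$ for which $Q_{\theta f_\sigma}(X_k)\neq0$ for some $\sigma\in e$. By Lemma \ref{lem:tails}(2), we have $k(e)>-\infty$. Suppose that $k(e)$ is finite, and let $\sigma$ attain it.

By Step 1 and Lemma \ref{lem:arms}(1), $\sigma$ is not on a tail. Let $c$, $n$ and $g$ be as in Lemma \ref{lem:arms}(2), and consider
\[
P=Q_{\theta f_\sigma}/Q_{\theta g}=\coker\big(H(-,\theta e\oplus\theta^nc)\to H(-,\theta E_\sigma)\big).
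\]
By Step 1, both representable functors are exact on the AR triangles in the component of $X$. So $P$ is right exact on these triangles, and $\dim P$ is subadditive there.

Now $P$ is a quotient of $Q_{\theta f_\sigma}$ and a subfunctor of $K_{\theta g}$. Lemma \ref{lem:tails}(2) therefore gives $P(X_k)=0$ for $|k|\gg0$. By Lemma \ref{lem:growth}(2), $P(X_k)=0$ for all $k$.

Thus $k(e)$ is also the least $k$ with $Q_{\theta g}(X_k)\neq0$. The morphism $\theta g$ ends at $\theta^nc$. Translating by $\theta^{-n}$ and applying Lemma \ref{lem:front}, we obtain
\[
k(c)\leq k(e)-n.
\]
Repeat the argument with $c$ in place of $e$. Since there are finitely many junctions, we find an oriented cycle of weight $0$ in the boundary quiver. This contradicts properness.

\medskip\noindent\emph{Step 3: conclusion.}
Each junction $c$ is the start of an arrow that does not lie on a tail. By Step 2 and Lemma \ref{lem:arms}(2), there is an irreducible $g$ ending at $c$ such that $Q_g(X_k)=0$ for all $k$. Hence $h(X_k,c)=0$ for $k\gg0$, by Lemma \ref{lem:tails}(1). The same argument in the opposite category gives this for $k\ll0$, and Lemma \ref{lem:growth}(2) then gives it for all $k$.

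By Serre duality and Lemma \ref{lem:proper}(1), the whole orbit of $X$ lies in the Fukaya category of a graded orbifold. The AR translation of this full subcategory then agrees with $\theta$ on the orbit. So Lemma \ref{lem:tame}(1) contradicts Lemma \ref{lem:growth}(3).
\end{proof}

\begin{proposition}\label{prop:matching}
Let $\B$ and $\B'$ be reduced and not stars, and identify $\F(\B)$ with $\F(\B')$ by a dg equivalence. After finitely many slides of $\B$, the two have the same junction objects. Moreover, there is then an arrow $c\to e$ of weight $0$ in one boundary quiver if and only if there is one in the other.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:orbits}, $\B$ and $\B'$ have the same junction orbits. Consider an arrow $c\to e$ of $\B$ of weight $n$, ending at a stop $\sigma$ that is not on a tail. Let $e'=\theta^ke$ be a junction of $\B'$. We claim that $\B'$ has an arrow $c'\to e'$, of some weight $n'$, such that
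\begin{equation}\label{eq:weights}
\theta^{n'}c'=\theta^{n+k}c.
\end{equation}

Make $e'$ a source of $\B'$. By the dual of Lemma \ref{lem:sink}(1), an automorphism of the middle term $\bigoplus E_{\sigma'}$ induces an autoequivalence that fixes all the objects of the junction orbits. One of these autoequivalences takes some $f_{\sigma'}$ to $\theta^kf_\sigma$. Comparing arms shows that $\sigma'$ is not on a tail. So Lemma \ref{lem:arms}(2), applied to both $\B$ and $\B'$, exhibits the cone of $\theta^kf_\sigma$ as the cone of irreducible morphisms ending at $\theta^{n+k-1}c$ and at $\theta^{n'-1}c'$. The claim follows from Lemma \ref{lem:unique}.

For each junction $c$ of $\B$, let $k_c$ be the least integer such that $\theta^{k_c}c$ is a junction of $\B'$. Since $n'\geq0$, equation \eqref{eq:weights} gives $k_c\leq n+k_e$. An arrow on a tail is a loop, so it satisfies this inequality too. By Lemma \ref{lem:proper}(3), slides replace each $c$ by $\theta^{k_c}c$.

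The resulting junction objects are pairwise distinct. Hence distinct junctions of $\B$ lie in distinct orbits, and by symmetry the same holds for $\B'$. So the junction objects now coincide. Taking $k=0$ in \eqref{eq:weights} gives $c'=c$ and $n'=n$, which proves the last assertion.
\end{proof}

\section{Derived invariants for cut algebras}\label{sec:main}

In this section we recover the sheets from the category and prove the main theorem. We end with the examples announced in the introduction.

\subsection{Recovering a sheet}

\begin{proposition}\label{prop:sheet}
Let $S$ and $S'$ be connected graded orbifolds, and let $\Phi:\F(S)\to\F(S')$ be a dg equivalence. Assume that $\F(S)$ is not of type $A_3$ or $\widetilde A_{2,2}$. Let $\mathcal S$ be a possibly empty set of graded stops of $S$, each on a boundary component with at least five stops, that $\Phi$ sends to graded stops. Then there is an isomorphism $S\to S'$ that agrees with $\Phi$ on $\mathcal S$.
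\end{proposition}

\begin{proof}
The monogon with one orbifold point is the only connected orbifold whose category decomposes, so we may leave it aside. By (F2), (F3) and Lemma \ref{lem:tame}, the orbifold $S$ is then smooth if and only if $\F(S)$ has no branch object. If $S$ and $S'$ are smooth, we apply (F4), noting that the stops in $\mathcal S$ are exceptional.

Suppose that both have orbifold points. We first construct a bijection between their graded stops that commutes with $\theta$ and with the shift, and that agrees with $\Phi$ on $\mathcal S$.

If $S$ is a disc with at most two orbifold points, then so is $S'$, because there is no component $\ZZ D_\infty$. The type $D$ or $\widetilde D$ determines the numbers of stops and of orbifold points. The stops form a single $\theta$-orbit, so the bijection exists.

Otherwise Lemma \ref{lem:tame}(3) applies to both orbifolds. Define the \emph{profile} of a graded object $Z$ to be the function $X\mapsto\dim\Hom(X,Z)$ on graded exceptional objects. By Lemmas \ref{lem:tame}(3) and \ref{lem:waist}(3), the profiles of graded stops are exactly the profiles of cones of irreducible morphisms between non-periodic objects of valency $\geq2$. So $\Phi$ preserves this set of profiles.

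Distinct graded stops have distinct profiles. Indeed, a simple arc from an orbifold point to a vertex lifts to an invariant exceptional arc of the double cover. Either summand $X$ of its induction is exceptional and satisfies $h(X,s)=1$ for one stop $s$, while $h(X,s')=0$ for all the others. Every stop occurs as such an $s$. This gives the bijection.

The bijection matches the boundary components, together with the numbers $n_C$ and $w_C$. By \eqref{eq:numerical}, $S$ and $S'$ have the same Euler characteristic and the same number of orbifold points. So the bijection on stops is induced by an orientation preserving homeomorphism that respects orbifold points.

The bijection on graded stops specifies a homotopy between the two line fields along the boundary. The obstruction to extending it lies in $H^1(S,\partial S;\ZZ)\cong H_1(S;\ZZ)$. Pushing an orbifold point around a simple loop $\gamma$ is the product of opposite Dehn twists along two curves parallel to $\gamma$, and the winding numbers of these curves differ by one. It therefore changes the obstruction by $\pm[\gamma]$. Simple loops generate $H_1(S;\ZZ)$, so the obstruction can be removed.
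\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:branched}
Let $\B$ and $\B'$ be reduced branched orbifolds such that $\F(\B)$ is not of type $A_3$ or $\widetilde A_{2,2}$. There is a dg equivalence $\F(\B)\simeq\F(\B')$ if and only if $\B$ becomes isomorphic to $\B'$ after finitely many slides.
\end{theorem}

\begin{proof}
The condition is sufficient by (F1) and Lemma \ref{lem:sink}(3). Conversely, suppose that the categories are equivalent.

\medskip\noindent\emph{Case 1: one of the two, say $\B$, is a star.}
Then $\F(\B)$ is the derived category of a star-shaped tree $T$ that is not of type $A$, $D$ or $\widetilde D_4$. Its AR components have tree class $T$ or $A_\infty$ \cite{Ha,Ri}. The category of a connected graded orbifold is of type $A$ or $D$, or has a component of tree class $A_\infty^\infty$, $D_\infty$ or $\widetilde D_n$. So $\B'$ has a junction. By Corollary \ref{cor:wild} it is a star, and its tree must be $T$. Since the sheets are discs, this gives $\B\cong\B'$.

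\medskip\noindent\emph{Case 2: neither is a star.}
Apply Proposition \ref{prop:matching}, and shift the gradings so that the junction objects agree as graded objects. If there are junctions, then there is a common sink $c$. By Lemma \ref{lem:sink}, the subcategories $\F(\B\setminus c)$ and $\F(\B'\setminus c)$ coincide. By the uniqueness of AR triangles, the graded stops $E_j$ on the two sides correspond after renumbering.

In both $\B\setminus c$ and $\B'\setminus c$, glue to each $E_j$ a separate hexagon $(E_j,t_1,t_2,t_3,\sigma_j,s_j)$ whose other five sides are free. Grade these hexagons in the same way on both sides, so that deleting $t_1,t_2,t_3$ gives back the graded triangle $(E_j,\sigma_j,s_j)$. We obtain two branched orbifolds with one junction fewer. Their categories are equivalent, by an equivalence that matches the remaining junctions and the graded stops $\sigma_j$.

The arrows of weight $0$ between the remaining junctions have not changed, so we can repeat the construction. No $\sigma_j$ directly follows a non-free stop. Hence the $\sigma_j$ lie in the subcategories used at the later steps, and they remain matched.

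Let $S^+$ be the union of the sheets of $\B$, with three stops inserted before each stop of a junction, and define $S'^+$ in the same way. We have obtained an equivalence $\F(S^+)\simeq\F(S'^+)$ that matches the graded stops of corresponding junctions. The indecomposable direct factors of these categories correspond to the sheets. A boundary component that meets a junction now has at least five stops, so no sheet has one of the two excluded types.

Proposition \ref{prop:sheet} gives an isomorphism $S^+\to S'^+$ that matches the graded stops of the junctions. Deleting the inserted stops yields $\B\cong\B'$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\tau$ and $\tau'$ be valency $\geq2$-triangulations of two marked surfaces with non-empty boundary, and let $d$ and $d'$ be admissible cuts. Assume that $\Lambda=\Lambda(\tau,d)$ is not derived equivalent to a path algebra of type $A_3$ or $\widetilde A_{2,2}$, and put $\Lambda'=\Lambda(\tau',d')$. The following are equivalent:
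\begin{enumerate}
\item $\Db(\Lambda)$ and $\Db(\Lambda')$ are equivalent as triangulated categories;
\item $\B(\tau,d)$ becomes isomorphic to $\B(\tau',d')$ after finitely many slides.
\end{enumerate}
\end{theorem}

\begin{proof}
By Rickard's theorem \cite{Ric}, condition (1) is equivalent to the existence of a dg equivalence. Now combine Theorems \ref{thm:model} and \ref{thm:branched}.
\end{proof}

\begin{remark}\label{rem:exceptions}
The same proofs settle the two excluded types. Type $A_3$ arises exactly from the smooth square and from the bigon with one orbifold point. Type $\widetilde A_{2,2}$ arises exactly from the monogon with two orbifold points and from the smooth annulus of winding number $0$ with two stops on each boundary component.
\end{remark}

\subsection{Once-punctured polygons}
All cut algebras of global dimension $\leq2$ of a given punctured polygon are derived equivalent \cite{ALP}. This is far from true without the bound. Let $T_{p,q,r}$ be the tree with three arms having $p$, $q$ and $r$ vertices, the centre being counted in each arm.

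\begin{proposition}\label{prop:stars}
For all $p,q,r\geq2$, the once-punctured $(p+q+r-2)$-gon has a cut algebra that is derived equivalent to the path algebra of $T_{p,q,r}$.
\end{proposition}

\begin{proof}
Draw $r+2$ arcs $j,k,\dots,k',l$ at the puncture. Choose them so that there are $p-1$ boundary segments between $j$ and $k$, there are $q-1$ between $k'$ and $l$, and there is one between any other two consecutive arcs. Complete them to a triangulation with no further arc at the puncture and no internal triangle away from it.

Cut the arrow $l\to j$. If the triangle between $j$ and $k$ is internal, cut its arrow starting at $k$. If the triangle between $k'$ and $l$ is internal, cut its arrow ending at $k'$. This is an admissible cut, and the puncture is a zero puncture.

There are no curved polygons. The three polygons \eqref{eq:zero} extend to tails with $r+1$, $p+1$ and $q+1$ stops. The category of this star is the derived category of $T_{p,q,r}$.
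\end{proof}

\end{document}
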